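\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\m{\mathcal}
\def\mb{\mathbb}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\dd{{\rm d}}
\def\tO{\wt{\m O}}
\def\bs{\bar\sigma}
\def\TV{d_{\rm TV}}

\title{Conditional Diffusion Models Adapt to Manifolds:\\ A Short Proof by Latent Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Lin and Yang showed that a conditional diffusion model, trained by score matching over sparse ReLU networks, estimates a smooth conditional distribution at a Wasserstein rate governed by the intrinsic dimensions of the covariate and the response. The response may lie on a manifold that moves with the covariate. We give a short, self-contained proof of this theorem, with the same estimator, network sizes, rate and confidence level. The score is a ratio of Gaussian integrals over latent coordinates, and one quadrature lemma reduces these integrals to short sums at every noise level. The proof needs no projection onto the manifold, no reach or volume estimates, and no peeling argument. It also gives the total variation and Wasserstein rates for densities on a cube.
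\end{abstract}

\section{Introduction}

Distribution regression asks for the law of a response $Y$ given a covariate $X$. When both are high-dimensional, useful rates require low-dimensional structure, and the conditional law may then have no density. Tang, Lin and Yang \cite{TLY} proved that conditional diffusion models exploit such structure although they work in the ambient space. Their Wasserstein bound involves only the intrinsic dimensions and two smoothness indices, even when the support of $Y$ changes with $X$.

The hard part of this result is to approximate the score with a small network. At low noise the score varies on a scale much finer than the network can afford to tabulate, and the covariate moves the region where it does so. The proof in \cite{TLY} combines local polynomial charts with approximations of projections onto the moving manifold. Recent treatments of the unconditional problem \cite{Zhang,FSLN} also approximate a nearest-point projection.

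In this paper we stay in latent coordinates. We write the score as a ratio of integrals, cut the latent space into cells, and evaluate each cell integral by quadrature. The simplifications are the following.

\begin{itemize}[itemsep=1pt,topsep=2pt]
\item \emph{One quadrature lemma serves all noise levels.} At high noise its nodes are fixed latent points, whose images follow the covariate. At low noise they are placed in a small box that contains all but a negligible part of the integral. The box only has to be located up to the noise level, so a bounded number of linear correction steps replaces the projection.
\item \emph{The denominator needs no geometric lower bound.} We bound all errors relative to the noisy density. The set where that density is tiny has tiny probability. Manifolds and cubes with boundary are therefore covered by the same argument.
\item \emph{The statistical steps are elementary.} The estimation bound is one application of Bernstein's inequality on a net. The Wasserstein bound follows from Girsanov's formula and the Cauchy--Schwarz inequality.
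\end{itemize}

\noindent No lemma of \cite{TLY} and no existing score approximation theorem is used. Remark~\ref{rem:reading} explains how we read two hypotheses that the main text of \cite{TLY} states without quantitative bounds.

\medskip
\noindent{\bf Other related works.}
The division into approximation, estimation and sampling errors, and the comparison of backward processes one dyadic block at a time, are due to Oko, Akiyama and Suzuki \cite{Oko}. The use of Girsanov's theorem follows \cite{Chen,Oko}. Unconditional results on manifolds appear in \cite{TY24,ADR,Zhang,FSLN}. To our knowledge, \cite{TLY} contains the only earlier proof of Theorem~\ref{th:man}; the later work \cite{Gaur} imports its approximation result. Streamlined analyses are available for unconditional, full-dimensional densities, based on regularity of the score \cite{SAL} or on local analyticity \cite{GJ}. They do not treat singular laws with the smooth Wasserstein rate, or covariates.

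Several of our ingredients have precedents. Replacing densities or decoders by local polynomials is standard \cite{Fu24,TLY,YP}. Discretizing a Gaussian mixture by matching moments goes back at least to Ghosal and van der Vaart \cite{GvdV}, and local moment expansions are used for scores in \cite{Mu}. Our correction steps are the classical chord method; \cite{FSLN} runs Gauss--Newton iterations inside a network to compute a projection. The variance step in the oracle inequality of \cite{Oko} was repaired in \cite{YP,SAL}. Our contribution is to match moments of the Taylor coefficients in the covariate, and to combine this with a coarse localization in place of the projection.

\section{Conditional Diffusion Model and Network Class}

We observe $n$ independent copies $(X^{(j)},Y^{(j)})$ of $(X,Y)$. The covariate takes values in a compact set $\m M_X\subset\mb R^{D_X}$. Given $X=x$, the response has law $\mu_x$ and support $\m M_{Y|x}\subset\mb R^{D_Y}$. All these supports lie in the ball of radius $L/2$ about the origin.

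We write $|\cdot|$ for the Euclidean norm and $\mb B(x,r)$ for an open ball in $\m M_X$. Constants $C$, and those hidden in $\lesssim$, $\asymp$, $\m O$ and $\Theta$, do not depend on $n$, on the time block, or on the points considered. The symbols $\tO$ and $\wt\Theta$ also hide powers of $\log n$. Throughout, $n$ is sufficiently large.

\subsection{Forward and backward diffusions}

For a drift coefficient $\delta_t>0$, put $m_t=\exp(-\int_0^t\delta_u\,\dd u)$ and $\sigma_t^2=1-m_t^2$. The forward process $\dd Y_t=-\delta_tY_t\,\dd t+\sqrt{2\delta_t}\,\dd B_t$, started at $Y$, has the marginals of $Y_t=m_tY+\sigma_tZ$, where $Z$ is an independent standard Gaussian vector. Let $p_t(\cdot\,|\,x)$ be the density of $Y_t$ given $X=x$. Differentiating under the integral gives the conditional score
\begin{equation}\label{eq:score}
s(w,x,t):=\nabla_w\log p_t(w\,|\,x)=-\sigma_t^{-1}\,\mb E[Z\mid Y_t=w,\,X=x].
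\end{equation}
The \emph{backward process driven by} a function $S$ solves
\begin{equation}\label{eq:back}
\dd \overleftarrow Y_u=\delta_{T-u}\big[\overleftarrow Y_u+2S(\overleftarrow Y_u,x,T-u)\big]\dd u+\sqrt{2\delta_{T-u}}\,\dd B_u .
\end{equation}
We always label its time by $t=T-u$, which runs downward. If it is driven by $s$ and has law $p_t(\cdot\,|\,x)$ at some time $t$, it has law $p_{t'}(\cdot\,|\,x)$ at all times $0<t'<t$ \cite{HP}.

\subsection{Neural network class and conditional score matching}

Let $\Phi(H,W,R,B,V)$ be the class of ReLU networks with $H$ layers, width vector $W$, at most $R$ nonzero parameters, all parameters bounded by $B$, and output bounded by $V$. Put $t_i=2^i\tau$ for $0\le i\le\m I$, with $t_{\m I}=T$. The class $\m S_{NN}$ consists of the functions $S(w,x,t)$ that agree on each block $[t_{i-1},t_i)$ with a member of $\Phi_i=\Phi(H_i,W_i,R_i,B_i,V_i)$. The estimator $\wh S$ minimizes the denoising loss \cite{Vincent}
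\begin{equation}\label{eq:erm}
\frac1n\sum_{j=1}^n\int_\tau^T\mb E_Z\big|S(m_tY^{(j)}+\sigma_tZ,X^{(j)},t)+Z/\sigma_t\big|^2\,t\,\dd t
\end{equation}
over $\m S_{NN}$. Start the backward process driven by $\wh S$ from $\m N(0,I)$ at time $T$, stop it at time $\tau$, and apply the truncation $y\mapsto y\,\mathbf 1(\|y\|_\infty\le L)$. The law of the result is the estimator $\wh\mu_x$.

Given intrinsic dimensions $d_X,d_Y$ and smoothness indices $\alpha_X,\alpha_Y>0$, define
\[
\varepsilon=n^{-1/(2\alpha_Y+d_Y+d_X\alpha_Y/\alpha_X)},\qquad
N_i=n^{\frac{d_X}{2\alpha_X+d_X}}(t_i\wedge1)^{-\frac{\alpha_Xd_Y}{2\alpha_X+d_X}}\wedge\varepsilon^{-d_Y-\frac{\alpha_Yd_X}{\alpha_X}} .
\]
We take all hidden layers of $\Phi_i$ of equal width and choose
\begin{equation}\label{eq:tuning}
\begin{gathered}
\tau=\wt\Theta(\varepsilon^{2(\alpha_Y+1)}),\quad T=\Theta(\log n),\quad H_i=\Theta(\log^4n),\quad \|W_i\|_\infty,\,R_i=\wt\Theta(N_i),\\
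n^C\le B_i\le \exp(\m O(\log^4n)),\qquad V_i=\Theta\big(\sqrt{\log n/(t_i\wedge1)}\big).
\end{gathered}
\end{equation}
The constants and logarithmic powers in $T,W_i,R_i,B_i,V_i$ are any sufficiently large fixed ones. This includes the tuning of \cite{TLY}, since writing $t_i\wedge1$ for $t_i$ in $N_i$ changes only logarithmic factors.

\section{Main Theoretical Results}

We use only one property of the class $C^{a,b}$ of \cite{TLY}, and we take it as a definition. A function $g(z,x)$ on a bounded product domain is \emph{$(a,b)$-smooth} if every point $(z_0,x_0)$ of the domain has a polynomial $P^g_{z_0,x_0}$ with
\begin{equation}\label{eq:smooth}
|g(z,x)-P^g_{z_0,x_0}(z,x)|\lesssim|z-z_0|^a+|x-x_0|^b\quad\text{on the domain}.
\end{equation}
The degree and coefficients of $P^g_{z_0,x_0}$ are uniformly bounded, and the coefficients are measurable in $z_0$. For $g\in C^{a,b}$ one takes the Taylor polynomial. An $(a,b)$-smooth function is bounded, $(a\wedge1)$-H\"older in $z$ and $(b\wedge1)$-H\"older in $x$.

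\subsection{Density regression on a cube}

\noindent\textbf{Assumption A} (smooth positive density): $\m M_X=[-1,1]^{D_X}$, and $\mu_x$ has a density on $[-1,1]^{D_Y}$ that is $(\alpha_Y,\alpha_X)$-smooth in $(y,x)$ and bounded below by a positive constant.

\smallskip
\noindent\textbf{Assumption B} (regular drift): $0<c_1\le\delta_t\le c_2$, and $\delta$ has bounded derivatives of every order. In the degenerate case $d_X=0$, the bounds are $\sup_t|\delta^{(k)}_t|\le C^{k+1}k!$.

\smallskip
\noindent In particular, $\sigma_t^2\asymp t\wedge1$ and $1-m_t\lesssim t$.

\begin{theorem}[Densities on a cube; Theorem 1 of \cite{TLY}]\label{th:cube}
Let Assumptions A and B hold, and use \eqref{eq:tuning} with $(d_X,d_Y)=(D_X,D_Y)$. With probability at least $1-n^{-1}$,
\begin{align*}
\mb E_X\,\TV(\wh\mu_X,\mu_X)&=\tO\Big(n^{-\frac1{2+D_X/\alpha_X+D_Y/\alpha_Y}}\Big),\\
\mb E_X\,W_1(\wh\mu_X,\mu_X)&=\tO\Big(n^{-\frac1{2+D_X/\alpha_X}}\vee n^{-\frac{1+1/\alpha_Y}{2+D_X/\alpha_X+D_Y/\alpha_Y}}\Big).
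\end{align*}
\end{theorem}

\subsection{Distribution regression on covariate-dependent manifolds}

\noindent\textbf{Assumption C} (dimension of the covariate): For $0<h\le1$, every $h$-separated subset of $\m M_X$ has $\m O(h^{-d_X})$ points.

\smallskip
\noindent\textbf{Assumption D} (smooth local charts): Each $\m M_{Y|x}$ is a $d_Y$-dimensional submanifold, on which $\mu_x$ has a volume density bounded below by a positive constant. There are $r_0,r_1>0$ such that every $\omega=(x_0,y_0)$ with $y_0\in\m M_{Y|x_0}$ has a decoder $G^\omega(z,x)$, defined for $z\in\mb R^{d_Y}$ with $|z|<r_1$ and $x\in\mb B(x_0,r_0)$. It satisfies $G^\omega(0,x_0)=y_0$ and, with uniform constants:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item $G^\omega(\cdot,x)$ is a bijection onto a subset of $\m M_{Y|x}$ that contains $\{y\in\m M_{Y|x}:|y-y_0|<r_0\}$, and its inverse, the encoder, is Lipschitz;
\item $G^\omega$ is $(\beta_Y,\beta_X)$-smooth;
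\item the encoder pushes the restriction of $\mu_x$ forward to an $(\alpha_Y,\alpha_X)$-smooth density $v^\omega(z,x)$.
\end{itemize}

\begin{theorem}[Distributions on manifolds; Theorem 2 of \cite{TLY}]\label{th:man}
Let Assumptions B, C and D hold with $\beta_Y\ge\alpha_Y+1$ and $\beta_X\ge\alpha_X+\alpha_X/\alpha_Y$, and use \eqref{eq:tuning}. With probability at least $1-n^{-1}$,
\[
\mb E_X\,W_1(\wh\mu_X,\mu_X)=\tO\Big(n^{-\frac1{2+d_X/\alpha_X}}\vee n^{-\frac{1+1/\alpha_Y}{2+d_X/\alpha_X+d_Y/\alpha_Y}}\Big).
\]
\end{theorem}

\begin{remark}\label{rem:reading}
Two hypotheses above are made quantitative. First, \cite{TLY} asks that $\delta$ be infinitely differentiable. We read this as including bounds on the derivatives, as in \cite{Oko}, because the network receives $t$ and must compute $m_t$. Constant schedules qualify, and we make no claim for schedules without such bounds. Second, the main text of \cite{TLY} states Assumption D informally and defers details to a supplement. The version above is our rendering of that informal statement, with the uniform latent ball and Lipschitz encoder made explicit. It enters the proof only through Lemma~\ref{lem:chart}.
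\end{remark}

\begin{remark}
In other respects we assume less than \cite{TLY}, which requires $\beta_Y\ge(\alpha_Y\vee1)+1$ and a packing bound in every ball of $\m M_X$. We need no lower bound on the reach. As in \cite{TLY}, constants and logarithmic factors may depend on the ambient dimensions. Minimax lower bounds are a separate matter; see \cite{LNB,TY25}.
\end{remark}

\subsection{Proof highlights}

We prove both theorems together. From now on $D=D_Y$ and $d=d_Y$. For block $i$, define the noise level, the latent resolution, the covariate resolution and the target accuracy by
\[
\bs_i=\sqrt{t_i\wedge1},\qquad r_i=\bs_i\vee\varepsilon,\qquad h_i=(nr_i^d)^{-1/(2\alpha_X+d_X)},\qquad\eta_i=h_i^{\alpha_X}.
\]
On the block, $\sigma_t\asymp\bs_i$. Direct substitution gives
\begin{equation}\label{eq:scales}
N_i=r_i^{-d}h_i^{-d_X}=n\eta_i^2,\qquad n^{-1/2}\le\eta_i\le\varepsilon^{\alpha_Y},\qquad \eta_i=\varepsilon^{\alpha_Y}\ \text{ if }\bs_i<\varepsilon .
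\end{equation}
Thus $N_i$ is the number of cells of size $r_i$ in the latent variable and $h_i$ in the covariate. Let $\Delta_i=\varepsilon\eta_i$ in Theorem~\ref{th:man} and $\Delta_i=0$ in Theorem~\ref{th:cube}; this will be the error in the position of the support. Finally, put
\[
\theta_i=\eta_i+\Delta_i/\bs_i,\qquad \|g\|_i^2=\int_{t_{i-1}}^{t_i}\mb E|g(Y_t,X,t)|^2\,\frac t{t_i}\,\dd t .
\]
The weight $t/t_i$ lies in $[\frac12,1]$. The next three lemmas hold under the hypotheses of either theorem, and are proved in Appendices~\ref{app:approx}, \ref{app:est} and \ref{app:transfer}.

\begin{lemma}[Approximation]\label{lem:approx}
For each $i$ there is $\phi_i\in\Phi_i$ with $\|\phi_i-s\|_i=\tO(\theta_i)$.
\end{lemma}

\begin{lemma}[Estimation]\label{lem:est}
For each $i$ and each fixed $\phi\in\Phi_i$, with probability at least $1-n^{-2}$,
$\|\wh S-s\|_i^2\lesssim\|\phi-s\|_i^2+\tO(N_i/n)$.
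\end{lemma}

\begin{lemma}[Sampling]\label{lem:transfer}
Fix $\wh S\in\m S_{NN}$ and $x\in\m M_X$, and let $e_i(x)^2=\int_{t_{i-1}}^{t_i}\mb E\big[|(\wh S-s)(Y_t,x,t)|^2\mid X=x\big]\dd t$. Then
\begin{align*}
W_1(\wh\mu_x,\mu_x)&\lesssim\sqrt\tau+e^{-c_1T}+\sqrt{\log n}\,\textstyle\sum_i\bs_i\,e_i(x),\\
\TV(\wh\mu_x,\mu_x)&\lesssim\TV(p_\tau(\cdot\,|\,x),\mu_x)+e^{-c_1T}+\textstyle\sum_ie_i(x).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{th:cube} and \ref{th:man}]
There are $\m O(\log n)$ blocks, and $N_i/n=\eta_i^2\le\theta_i^2$. By Lemmas~\ref{lem:approx} and \ref{lem:est}, with probability at least $1-n^{-1}$ we have $\mb E_Xe_i(X)=\tO(\theta_i)$ for all $i$. Next,
\[
\bs_i\theta_i\le2r_i\eta_i=2r_i(nr_i^d)^{-\frac{\alpha_X}{2\alpha_X+d_X}}\le2\Big(\varepsilon^{\alpha_Y+1}\vee n^{-\frac{\alpha_X}{2\alpha_X+d_X}}\Big),
\]
because a power of $r_i\in[\varepsilon,1]$ is largest at an endpoint. Since $\sqrt\tau=\tO(\varepsilon^{\alpha_Y+1})$ and $e^{-c_1T}\le n^{-1}$, Lemma~\ref{lem:transfer} gives both Wasserstein bounds.

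In Theorem~\ref{th:cube} we have $\theta_i=\eta_i\le\varepsilon^{\alpha_Y}$, which is the claimed total variation rate. It remains to bound the cost of early stopping. Let $a=\alpha_Y\wedge1$ and, for $u\in\mb R^D$, let $\kappa=1-m_\tau+|u|$. Given $X=x$, the densities of $Y$ and $m_\tau Y+u$ are bounded. They differ by $\m O(\kappa^a)$ where both are positive, and their supports differ by a set of volume $\m O(\kappa\wedge1)$. Averaging over $u=\sigma_\tau Z$ gives $\TV(p_\tau(\cdot\,|\,x),\mu_x)\lesssim\tau^{a/2}=\tO(\varepsilon^{\alpha_Y})$, since $(\alpha_Y+1)a\ge\alpha_Y$.
\end{proof}

\section{Conclusion}

The network budget of \cite{TLY} is, up to logarithms, the number of latent and covariate cells. Manifold adaptivity follows because each cell's contribution to the score can be evaluated at polylogarithmic cost, however small the noise. The only geometric input is a finite family of smooth, bi-Lipschitz decoders. The argument does not optimize the dependence on the ambient dimension, which is studied for unconditional models in \cite{ADR,FSLN}.

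\appendix

\section{Score Approximation}\label{app:approx}

\subsection{Latent representation}

\begin{lemma}\label{lem:chart}
There are a constant $r_*>0$ and a cube $\m Z\subset\mb R^d$ such that every $x_0\in\m M_X$ has $\m O(1)$ pairs of functions $(G_k,f_k)$ on $\m Z\times\mb B(x_0,r_*)$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
\item $\mu_x=\sum_kG_k(\cdot,x)_\#\big(f_k(z,x)\,\dd z\big)$, and $G_k(\cdot,x)_\#(\dd z)\le C\mu_x$.
\item $f_k$ is $(\alpha_Y,\alpha_X)$-smooth and $G_k$ is $(\alpha_Y+1,\,\alpha_X+\alpha_X/\alpha_Y)$-smooth.
\item $|G_k(z,x)-G_k(z',x)|\asymp|z-z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under Assumption A, use the single decoder $G(z,x)=z$ and let $f$ be the density.

Under Assumption D, fix $r_*\le r_0/2$ and a finite smooth partition of unity $(\rho_k)$ on $\{|y|\le L\}$ whose supports have diameter at most $r_*$. Keep those $k$ for which $\operatorname{supp}\rho_k$ contains a point $y_k\in\m M_{Y|x_k}$ with $x_k\in\mb B(x_0,r_*)$. The other $\rho_k$ vanish on $\m M_{Y|x}$ for all $x\in\mb B(x_0,r_*)$. Let $G_k,v_k$ be the decoder and latent density at $(x_k,y_k)$, and put $f_k=(\rho_k\circ G_k)v_k$. Property (iii) holds because the decoder and encoder are Lipschitz.

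The chart covers $\m M_{Y|x}\cap\operatorname{supp}\rho_k$, so $G_k(\cdot,x)$ pushes $f_k\,\dd z$ forward to $\rho_k\mu_x$. Wherever $f_k(z,x)\ne0$,
\[
|z|\lesssim|G_k(z,x)-y_k|+|G_k(0,x_k)-G_k(0,x)|\lesssim r_*+r_*^{\beta_X\wedge1}.
\]
For small $r_*$, therefore, $f_k$ vanishes outside a fixed closed cube $\m Z$ inside the latent ball. By (iii) and the area formula, the lower bound on the volume density gives $v_k\gtrsim1$. This proves (i).

For (ii), replacing $G_k$ by its polynomial $P$ from \eqref{eq:smooth} changes $\rho_k\circ G_k$ by $\m O(|z-z_0|^{\alpha_Y}+|x-x'|^{\alpha_X})$, where $(z_0,x')$ is the base point. The function $\rho_k\circ P$ has bounded derivatives of every order, so it may in turn be replaced by a Taylor polynomial of degree $\lceil\alpha_X\vee\alpha_Y\rceil$. Multiplying by the polynomial of $v_k$ finishes the proof.
\end{proof}

\subsection{From formulas to networks}

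A \emph{formula} is a circuit of depth $\m O(1)$ with inputs $(w,x,m_t)$ and constants bounded by $n^{\m O(1)}$. Its gates are affine combinations, products of two numbers, $u_+$, $e^{-u_+}$, and $(u\vee\kappa)^{-1/2}$ with $\kappa\ge n^{-\m O(1)}$. Its \emph{size} is its number of edges. Maxima, minima, polynomials of bounded degree in boundedly many variables, $1/(u\vee\kappa)$, and $\sigma_t^{-1}=(1-m_t^2)^{-1/2}$ for $t\ge\tau$ are formulas of size $\m O(1)$.

\begin{lemma}\label{lem:net}
Let $\Psi$ be a formula of size $\tO(N_i)$. There is a ReLU network of depth $\m O(\log^2n)$, with $\tO(N_i)$ nonzero parameters bounded by $n^{\m O(1)}$, that is within $1/n$ of $\Psi(w,x,m_t)$ for $|w|\le n$, $x\in\m M_X$ and $0\le t\le T$.
\end{lemma}

\begin{proof}
The depth is bounded, so all values in $\Psi$ are $n^{\m O(1)}$ and all gates are $n^{\m O(1)}$-Lipschitz on the relevant range. It therefore suffices to compute each gate, and $m_t$, within $n^{-A'}$ for a large constant $A'$. Values are carried across layers by $u=u_+-(-u)_+$.

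For every $k$, a network of depth $\m O(k)$, bounded width and bounded parameters computes $ab$ on $[0,1]^2$ within $2^{-k}$ (\cite{Yar}; \cite[Lemma A.2]{SH}). After rescaling, a product gate costs depth and size $\m O(\log n)$. Consequently, depth and size $\m O(\log^2n)$ suffice for any recursion with $\m O(\log n)$ arithmetic steps on polynomially bounded numbers, if each step amplifies errors by at most a constant. The remaining functions reduce to such recursions.

\emph{Exponential.} Square $1-2^{-J}u$ repeatedly, $J=\m O(\log n)$ times. For $0\le u\le2^J$ the values stay in $[0,1]$, and the result is within $2^{-J}$ of $e^{-u}$.

\emph{Inverse square root.} Rescale so that $n^{-\m O(1)}\le u\le1$, and iterate $y\mapsto y(3-uy^2)/2$ from $y=1$. The number $q=y\sqrt u$ follows $q\mapsto q(3-q^2)/2$ and stays in $(0,1]$. It grows by a factor at least $11/8$ while $q\le\frac12$; afterwards $1-q$ is multiplied by at most $5/8$ per step. The derivative of a step in $y$ is $\frac32(1-q^2)$, which is bounded.

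\emph{The function $m_t$.} For a mesh $\ell\le1$, write $\int_0^t\delta=\sum_j\int_{j\ell}^{j\ell+c_j}\delta$ with $c_j=(t-j\ell)_+\wedge\ell$. Replace each term by its Taylor polynomial of degree $k$ in $c_j$, evaluated by Horner's rule. The total error is $\m O(T\ell^k\|\delta^{(k)}\|_\infty/k!)$. If $d_X>0$, take $\ell=n^{-d_X/(2\alpha_X+d_X)}$ and a large constant $k$. If $d_X=0$, take a small constant $\ell$ and $k\asymp\log n$. In both cases there are $\tO(N_i)$ terms. Now apply the exponential.
\end{proof}

\subsection{The quadrature lemma}

Fix a constant $A$ so large that $\gamma=n^{-A}$ satisfies $\sqrt\gamma\,(n/\sqrt\tau)^D\le n^{-2}$. Put
\[
K=2\sqrt{A\log n},\qquad F(\xi)=(1,-\xi)\,e^{-|\xi|^2/2}\in\mb R^{1+D}.
\]
Then $|F(\xi)|\le\gamma$ whenever $|\xi|\ge K$.

We use Richter's form of Carath\'eodory's theorem \cite{Richter,BT}: given a finite positive measure and a $p$-dimensional space of integrable functions, some positive measure with at most $p$ atoms gives the same integral to every function in the space.

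\begin{lemma}\label{lem:quad}
Let $I$ be a cube of volume $|I|$, and let $E$ be a space of bounded measurable functions on $I$ with $\dim E=\m O(1)$. Fix a constant $C_0$. There is a positive measure $\pi$ on $I$, with mass $|I|$ and $\tO(1)$ atoms, such that
\[
\Big|\int_IF(\xi)f\,\dd z-\int_IF(\xi)f\,\dd\pi\Big|\le2\gamma|I|\sup_I|f|
\]
for all $f\in E$ and all $\xi\in E^D$ with $\operatorname{diam}\xi(I)\le C_0K$.
\end{lemma}

\begin{proof}
Let $q$ be an integer equal to a large multiple of $\log n$, up to rounding. The polynomials of degree at most $2q+2$ in a basis of $E$ span a space of dimension $\tO(1)$ that contains the constants. Choose $\pi$ to integrate this space exactly.

If $|\xi|\ge K$ throughout $I$, both integrals are at most $\gamma|I|\sup|f|$. Otherwise $|\xi|\le(C_0+1)K$ throughout $I$. Replace $e^{-u}$, with $u=|\xi|^2/2$, by its Taylor polynomial of degree $q$. This changes $F(\xi)$ by at most $CK(CK^2)^{q+1}/(q+1)!\le\gamma$, and the two integrals become equal.
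\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}

Fix a block and drop its index. By \eqref{eq:score}, $\|s\|_i^2\le D\int_{t_{i-1}}^{t_i}\sigma_t^{-2}\dd t=\m O(\log n)$. The zero network thus suffices if $\theta>K^{-3}$, and we assume $\theta\le K^{-3}$. Define
\begin{equation}\label{eq:U}
U=(U_0,U_1)=\int F\Big(\frac{w-m_ty}{\sigma_t}\Big)\mu_x(\dd y),\quad\text{so that}\quad p_t=\frac{U_0}{(2\pi\sigma_t^2)^{D/2}},\quad\sigma_ts=\frac{U_1}{U_0}.
\end{equation}
In Steps 1 and 2 we fix $x_0\in\m M_X$ and consider $x\in\mb B(x_0,2h)$, $w\in\mb R^D$ and $t$ in the block. Note that $h\le\varepsilon^{\alpha_Y/\alpha_X}$, so $2h\le r_*$.

\medskip
\noindent\textbf{Step 1: polynomial surrogates.}
Cut $\m Z$ into $\m O(r^{-d})$ cubes $I$ of side at most $r$, with centers $z_I$. For each pair $(G,f)$ from Lemma~\ref{lem:chart} and $g\in\{G,f\}$, define on $I$
\[
\wt g(z,x)=\begin{cases}P^g_{z,x_0}(z,x)&\text{if }\bs\ge\varepsilon\quad\text{(expansion in $x$ only)},\\ P^g_{z_I,x_0}(z,x)&\text{if }\bs<\varepsilon\quad\text{(expansion in $z$ and $x$)}.\end{cases}
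\]
Under Assumption A we take $\wt G=G$. We have $h^{\alpha_X+\alpha_X/\alpha_Y}=\eta^{1+1/\alpha_Y}\le\varepsilon\eta$, and $r^{\alpha_Y}=\eta$ when $\bs<\varepsilon$. Hence \eqref{eq:smooth} gives, in both cases,
\[
|\wt f-f|\lesssim\eta,\qquad|\wt G-G|\lesssim\Delta .
\]
Put $\xi=(w-m_tG(z,x))/\sigma_t$ and $\wt\xi=(w-m_t\wt G(z,x))/\sigma_t$. Then $|\wt\xi-\xi|\lesssim\theta\le K^{-3}$. We claim that
\begin{equation}\label{eq:pointwise}
|F(\wt\xi)\wt f-F(\xi)f|\lesssim K^2\theta\,e^{-|\xi|^2/2}+\gamma .
\end{equation}
If $|\xi|>K+1$, both terms on the left are $\m O(\gamma)$. Otherwise $F$ and its gradient are $\m O(K^2e^{-|\xi|^2/2})$ on the segment from $\xi$ to $\wt\xi$, and the claim follows.

Let $J=\int_IF(\wt\xi)\wt f\,\dd z$, and let $\wt U$ be the sum of these integrals over all charts and cubes. Lemma~\ref{lem:chart}(i) gives $U=\sum_k\int_{\m Z}F(\xi_k)f_k\,\dd z$ and $\int_{\m Z}e^{-|\xi_k|^2/2}\dd z\lesssim U_0$. Integrating \eqref{eq:pointwise} yields
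\begin{equation}\label{eq:rel}
|\wt U-U|\lesssim K^2\theta\,U_0+\gamma .
\end{equation}

\noindent\textbf{Step 2: each $J$ is within $\m O(\gamma|I|)$ of a formula of size $\tO(1)$.}

\emph{High noise, $\bs\ge\varepsilon$.} Here $\wt G$ and $\wt f$ are polynomials in $x$ whose coefficients are $\m O(1)$ bounded measurable functions of $z$. Let $E$ be the span of these functions and the constants. For every $(w,x,t)$, both $\wt f$ and the coordinates of $\wt\xi$ belong to $E$. Also $\operatorname{diam}\wt\xi(I)\lesssim(r+\Delta)/\bs\lesssim1$, because $G$ is Lipschitz in $z$ and $r=\bs$. Lemma~\ref{lem:quad} provides the formula
\[
\sum_l\pi_l\,F\Big(\frac{w-m_t\wt G(z_l,x)}{\sigma_t}\Big)\wt f(z_l,x),
\]
whose nodes $z_l$ and weights $\pi_l$ do not depend on $(w,x,t)$.

\emph{Low noise, $\bs<\varepsilon$.} Now $\wt G$ and $\wt f$ are polynomials in $(z,x)$ with bounded degree and coefficients. We first locate the part of $I$ that matters. Since $\alpha_Y+1>1$, the matrix $\Lambda=\partial_z\wt G(z_I,x_0)$ equals $\partial_zG(z_I,x_0)$. By Lemma~\ref{lem:chart}(iii) it has a left inverse $\Lambda^+$ of bounded norm. Since $1-m_t\lesssim\varepsilon^2$, the map $z\mapsto z-m_t\Lambda^+\wt G(z,x)$ is $\lambda$-Lipschitz on $I$, with $\lambda\lesssim\varepsilon+h$. Let $\Pi_I$ be coordinatewise clipping to $I$, and iterate
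\[
z^0=z_I,\qquad z^{l+1}=\Pi_I\big(z^l+\Lambda^+(w-m_t\wt G(z^l,x))\big).
\]
The map $\Pi_I$ is $1$-Lipschitz and fixes $I$. So, for \emph{every} $z\in I$,
\[
|z^{l+1}-z|\le\lambda|z^l-z|+|\Lambda^+(w-m_t\wt G(z,x))|\le\lambda|z^l-z|+C\bs|\wt\xi(z)| .
\]
Now $\lambda\le n^{-c}$ for some $c>0$, while $\bs\ge n^{-\m O(1)}$. After $\m O(1)$ steps we reach a point $z^*\in I$, given by a formula of size $\m O(1)$, with
\[
|z^*-z|\lesssim\bs\,(1+|\wt\xi(z)|)\qquad\text{for all }z\in I .
\]
For a large constant $C$, it follows that $|\wt\xi|\ge K$ on the part of $I$ outside the box
\[
I^*=I\cap\big(z^*+CK\bs\,[-1,1]^d\big).
\]
That part contributes $\m O(\gamma|I|)$ to $J$. On the box itself, $\operatorname{diam}\wt\xi(I^*)\lesssim K$.

Write $I^*=\prod_j[a_j,a_j+b_j]$, where $a,b$ are obtained from $z^*$ by maxima and minima. Substitute $z(u)=(a_j+b_ju_j)_{j\le d}$ with $u\in[0,1]^d$. Then $\wt\xi$ and $\wt f$ are polynomials of bounded degree in $u$. Apply Lemma~\ref{lem:quad} on $[0,1]^d$, with $E$ the space of all polynomials of at most that degree. It provides the formula
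\[
b_1\cdots b_d\sum_l\pi_l\,F\big(\wt\xi(z(u_l))\big)\,\wt f(z(u_l),x),
\]
with fixed $u_l,\pi_l$ and error $\m O(\gamma|I^*|)$.

\medskip
\noindent\textbf{Step 3: gluing and dividing.}
Let $\{x_j\}$ be a maximal $h$-separated subset of $\m M_X$; it has $\m O(h^{-d_X})$ points. Summing the formulas of Step 2 for $x_0=x_j$ gives a formula $\wh U^j$ of size $\tO(r^{-d})$. It satisfies \eqref{eq:rel} in place of $\wt U$ for $x\in\mb B(x_j,2h)$. The weights $\psi_j(x)=(2-|x-x_j|^2/h^2)_+$ vanish outside these balls, and $\sum_j\psi_j\ge1$ on $\m M_X$. Hence
\[
\wh U=\frac{\sum_j\psi_j\wh U^j}{1\vee\sum_j\psi_j}
\]
satisfies \eqref{eq:rel} for all $x\in\m M_X$. By \eqref{eq:scales}, $\Psi=\sigma_t^{-1}\wh U_1/(\wh U_0\vee\gamma)$ is a formula of size $\tO(N_i)$. Let $\phi$ be its network from Lemma~\ref{lem:net}, with each output clipped at $\pm K/\sigma_{t_{i-1}}$. After padding with identity layers and unused neurons, $\phi\in\Phi_i$.

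Evaluate all functions at $(Y_t,X,t)$, and consider the event
\[
\Omega_t=\{|Y_t|\le n,\ \ U_0\ge\sqrt\gamma,\ \ |\sigma_ts|\le K\}.
\]
On $\Omega_t$ we have $\gamma\le\theta U_0$, so $|\wh U-U|\lesssim K^2\theta U_0$. As $K^2\theta\le1/K$, this gives $\wh U_0\ge U_0/2\ge\gamma$ and
\[
\sigma_t|\Psi-s|\le\frac{|\wh U_1-U_1|+K|\wh U_0-U_0|}{\wh U_0}\lesssim K^3\theta .
\]
Clipping does not increase the error on $\Omega_t$, so $\sigma_t|\phi-s|\lesssim K^3\theta$ there.

The complement has probability $\m O(n^{-2})$, by three estimates. First, $\mb P(|Y_t|>n)\lesssim n^{-4}$. Second, by \eqref{eq:U},
\[
\mb P(|Y_t|\le n,\,U_0<\sqrt\gamma)\lesssim n^D\sigma_t^{-D}\sqrt\gamma\lesssim n^{-2}.
\]
Third, \eqref{eq:score} and Jensen's inequality give $\mb P(|\sigma_ts|>K)\le e^{-K^2/4}\,\mb Ee^{|Z|^2/4}\lesssim\gamma$.

Jensen's inequality also gives $\mb E|\sigma_ts|^4\lesssim1$, and $|\sigma_t\phi|\lesssim K$ everywhere. By Cauchy--Schwarz, the complement contributes $\m O(K^2/n)=\m O(K^2\theta^2)$ to $\sigma_t^2\,\mb E|\phi-s|^2$. Therefore $\|\phi-s\|_i^2\lesssim K^6\theta^2\int_{t_{i-1}}^{t_i}\sigma_t^{-2}\dd t=\tO(\theta^2)$. \qed

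\section{Score Estimation}\label{app:est}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Problem \eqref{eq:erm} separates over blocks. On block $i$, the estimator minimizes the empirical mean $\mb E_n\ell_S$ over $S\in\Phi_i$, where
\[
\ell_S(x,y)=\int_{t_{i-1}}^{t_i}\mb E_Z\big|S(m_ty+\sigma_tZ,x,t)+Z/\sigma_t\big|^2\,\frac t{t_i}\,\dd t .
\]
By \eqref{eq:score}, $\mb E\ell_S-\|S-s\|_i^2$ does not depend on $S$. Put $b=\log^2n$. Since $t_i(V_i^2+\bs_i^{-2})\lesssim b$, we have $0\le\ell_S\lesssim b$. Factoring the difference of squares and applying Cauchy--Schwarz gives, for $S,S'\in\Phi_i$,
\begin{equation}\label{eq:var}
(\ell_S-\ell_{S'})^2(x,y)\lesssim b\int_{t_{i-1}}^{t_i}\mb E_Z\big|(S-S')(m_ty+\sigma_tZ,x,t)\big|^2\,\frac t{t_i}\,\dd t .
\end{equation}

We next construct a net. Let $Q=n\|W_i\|_\infty B_i$. By induction over layers, changing all parameters by at most $\zeta$ within $[-B_i,B_i]$ changes a network by at most $\zeta Q^{CH_i}$ on $\{|w|\le n\}\times\m M_X\times[0,T]$. There are at most $Q^{CR_i}$ sparsity patterns. For each pattern, cut the parameter space into cubes of side $n^{-1}Q^{-CH_i}$, and choose a member of $\Phi_i$ from each cube that contains one. This yields $\m N\subset\Phi_i$ with
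\[
\log|\m N|\lesssim R_iH_i\log Q=\tO(N_i),
\]
such that every $S\in\Phi_i$ is within $1/n$ of some $S'\in\m N$ on the set above. For $|y|\le L$ we have $\mb P(|m_ty+\sigma_tZ|>n)\lesssim n^{-4}$. The integral in \eqref{eq:var} is thus $\tO(n^{-2})$, so $\|S-S'\|_i$ and $\sup|\ell_S-\ell_{S'}|$ are both $\tO(1/n)$.

For $S'\in\m N$, the variable $g=\ell_{S'}-\ell_\phi$ satisfies $|g|\lesssim b$ and, by \eqref{eq:var}, $\mb Eg^2\lesssim b\|S'-\phi\|_i^2$. Let $M=\log(n^2|\m N|)$. By Bernstein's inequality and a union bound, with probability at least $1-n^{-2}$, for all $S'\in\m N$,
\[
\mb Eg-\mb E_ng\le C\|S'-\phi\|_i\sqrt{bM/n}+CbM/n\le\tfrac14\|S'-\phi\|_i^2+\tO(N_i/n).
\]
Take for $S'$ the net point attached to $\wh S$. Minimality of $\wh S$ gives $\mb E_ng\le\tO(1/n)$, and hence
\[
\|S'-s\|_i^2-\|\phi-s\|_i^2=\mb Eg\le\tfrac12\|S'-s\|_i^2+\tfrac12\|\phi-s\|_i^2+\tO(N_i/n).
\]
Rearrange, and use $\|\wh S-S'\|_i=\tO(1/n)$.
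\end{proof}

\section{From Score Error to Distribution Error}\label{app:transfer}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Suppress $x$. Consider two backward processes that start from $p_{t_i}$ at time $t_i$ and stop at time $\tau$. The first, with path law $P_i$, is driven by $\wh S$ throughout. The second, with path law $Q_i$, is driven by $s$ down to $t_{i-1}$ and by $\wh S$ afterwards. Let $\nu_i$ be the law of the endpoint under $P_i$, with $\nu_0=p_\tau$. By time reversal, the endpoint under $Q_i$ has law $\nu_{i-1}$.

For $t\ge\tau$, both drifts are Lipschitz in $w$ with linear growth. For $s$, this follows from $s=(m_t\mb E[Y\mid Y_t=w]-w)/\sigma_t^2$, since $Y$ is bounded and the Jacobian of the conditional mean is $m_t\sigma_t^{-2}\operatorname{Cov}(Y\mid Y_t=w)$. Girsanov's theorem therefore applies \cite[Section 3.5]{KS} and gives
\begin{equation}\label{eq:KL}
{\rm KL}(Q_i\,\|\,P_i)=\int_{t_{i-1}}^{t_i}\delta_t\,\mb E|(\wh S-s)(Y_t,x,t)|^2\,\dd t\le c_2e_i^2 .
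\end{equation}
Let $\wh\nu$ be the law of the sampler's output before truncation. It differs from $\nu_{\m I}$ only through the initial law. Since ${\rm KL}(\m N(m_Ty,\sigma_T^2I)\,\|\,\m N(0,I))\lesssim m_T^2$ for $|y|\le L$, convexity and Pinsker's inequality give $\TV(\wh\nu,\nu_{\m I})\lesssim e^{-c_1T}$.

\emph{Total variation.} By \eqref{eq:KL} and Pinsker's inequality, $\TV(\nu_i,\nu_{i-1})\lesssim e_i$. Sum over $i$. Truncation fixes $\mu$, so it cannot increase the distance to $\mu$.

\emph{Wasserstein distance.} Let $W_\rho$ be the transport distance for the metric $\rho(y,y')=|y-y'|\wedge1$. If $|y'|\le L/2$, then $|y\,\mathbf 1(\|y\|_\infty\le L)-y'|\lesssim\rho(y,y')$, as one checks in the two cases. Hence $W_1(\wh\mu,\mu)\lesssim W_\rho(\wh\nu,\mu)$. We have $W_\rho\le\TV$ and $W_\rho(\nu_0,\mu)\lesssim\sqrt\tau$, so it remains to show that
\begin{equation}\label{eq:block}
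W_\rho(\nu_i,\nu_{i-1})\lesssim\bs_i\,e_i\sqrt{\log n}.
\end{equation}
Let $g$ be $1$-Lipschitz for $\rho$, and define on paths $\Gamma=g(\text{endpoint})-g(\text{starting point})$. The starting point has the same law under $P_i$ and $Q_i$. Let $p,q$ be densities of these path laws with respect to a common measure. Cauchy--Schwarz and the inequality $\int(\sqrt p-\sqrt q)^2\le{\rm KL}(Q_i\,\|\,P_i)$ give
\[
\Big|\int g\,\dd(\nu_i-\nu_{i-1})\Big|=\Big|\int\Gamma\,(p-q)\Big|\le\big(\|\Gamma\|_{L^2(P_i)}+\|\Gamma\|_{L^2(Q_i)}\big)\sqrt{c_2}\,e_i .
\]
If $t_i\ge1$, use $|\Gamma|\le1$. Suppose $t_i<1$. Under either law, the driving score at time $t$ has $L^2$ norm $\m O(\sqrt{(\log n)/t})$. For $\wh S$ this is the output constraint. For $s$ it follows from \eqref{eq:score}, because the process then has law $p_t$. The starting point is bounded in $L^2$, and the Brownian term has $L^2$ norm $\m O(\sqrt{t_i})$. Gronwall's inequality applied to \eqref{eq:back} bounds the $L^2$ norm of the displacement, and hence of $\Gamma$, by a constant times
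\[
t_i+\int_0^{t_i}\sqrt{(\log n)/t}\,\dd t+\sqrt{t_i}\lesssim\bs_i\sqrt{\log n}.
\]
Kantorovich duality now gives \eqref{eq:block}.
\end{proof}

\end{document}
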